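\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Heat invariants and geodesic volume distortion in sub-Riemannian geometry}
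\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all the coefficients of the small time heat kernel expansion on the diagonal of a sub-Riemannian manifold from the distortion of volume along geodesics. The formula extends the Minakshisundaram--Pleijel recursion to every step and to singular points. In step two, each heat invariant is the integral of a single transport coefficient over imaginary vertical momenta. We then disprove the conjecture of Agrachev, Barilari and Paoli that the Ricci curvature and the volume geodesic derivative describe the first heat invariant. It fails for contact manifolds in every dimension $2d+1\geq5$, and in dimension seven it fails for a pair of homogeneous spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a Riemannian manifold, the heat invariants can be read from the way geodesics distort the volume. Let $(M,g)$ have dimension $n$, let $\mu=e^{\psi}\vol_g$, and let $p_t$ be the heat kernel of $\frac12\Delta$, where $\Delta=\mathrm{div}_\mu\nabla$. Fix $q\in M$ and regard the Jacobian $W$ of $\exp_q$, normalized by $W(q)=1$, as a function near $q$. Following Minakshisundaram and Pleijel \cite{MP}, set
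\begin{equation}\label{eq:MP}
U_0=W^{-1/2},\qquad
\frac{U_l}{U_0}(\exp_q v)=\frac12\int_0^1 s^{l-1}\,\frac{\Delta U_{l-1}}{U_0}(\exp_q sv)\,ds .
\end{equation}
Then $p_t(q,q)\sim(2\pi t)^{-n/2}e^{-\psi(q)}\sum_l U_l(q)t^l$. If $S$ is the scalar curvature,
\begin{equation}\label{eq:Riem}
U_1(q)=\frac{S}{12}-\frac{\|\nabla\psi\|^2}{8}-\frac{\Delta_g\psi}{4}.
\end{equation}

On a sub-Riemannian manifold with a smooth volume $\mu$ one still has an expansion
\begin{equation}\label{eq:heat}
p_t(q,q)\sim t^{-Q/2}\sum_{j\geq0}a_j(q)\,t^j,
\end{equation}
where $Q$ is the homogeneous dimension at $q$ (see \cite{BA,IT,CHT}). However, the exponential map is singular at the origin and $q$ lies in the closure of its own cut locus, so \eqref{eq:MP} has no meaning at $q$.

The purpose of this paper is to restore the link between the $a_j$ and the geodesic flow. We replace the point $q$ by a submanifold through $q$ that is complementary to the distribution, and we prescribe the momentum of the geodesics along this submanifold.

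Let the distribution $\distr$ have rank $k$, and let $\dim M=k+m$ with $m\geq1$. Choose privileged coordinates $(x,z)\in\R^k\times\R^m$ at $q$. The $x_i$ have weight one, and the $z_a$ have weights $w_a\geq2$, so that $Q=k+\sum w_a$. Put $N=\{x=0\}$. Near $q$ we have $TM|_N=\distr\oplus TN$. Contracting $\mu$ with an orthonormal basis of $\distr$ gives a volume $\sigma$ on $N$, and we rescale $z_1$ so that $\sigma=dz$ at $q$.

For $\theta\in\R^m$, $y\in N$ and $v\in\distr_y$, let $\lam_\theta(y,v)\in T^*_yM$ be the covector that equals $\la v,\cdot\ra$ on $\distr_y$ and $\theta\cdot dz$ on $T_yN$. If $\vec H$ is the geodesic vector field and $\pi:T^*M\to M$ is the projection, set
\[
E_\theta(y,v):=\pi\big(e^{\vec H}\lam_\theta(y,v)\big).
\]
For small $\theta$ this map is a diffeomorphism near $(q,0)$, and $E_\theta(y,0)=y$. Its \emph{volume distortion} $W_\theta$ is the function near $q$ defined by
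\[
E_\theta^*\mu=(W_\theta\circ E_\theta)\;\sigma\,dv .
\]
The \emph{transport coefficients} are given by $U_0(\cdot\,;\theta)=W_\theta^{-1/2}$ and
\begin{equation}\label{eq:rec}
\frac{U_l}{U_0}\big(E_\theta(y,v);\theta\big)=\frac12\int_0^1s^{l-1}\,\frac{\Delta U_{l-1}}{U_0}\big(E_{s\theta}(y,sv);s\theta\big)\,ds .
\end{equation}
Here $\Delta$ is the sub-Laplacian, acting at fixed $\theta$. Only the values at $q$ are needed, and we write
\[
U_l(\theta):=U_l(q;\theta)=\sum_\alpha U_{l,\alpha}\theta^\alpha .
\]
These functions are holomorphic in a neighborhood of $i\R^m$ (cf.\ Lemma \ref{l:hol}). For a multi-index $\alpha$, set $w(\alpha)=\sum w_a\alpha_a$ and $e(\alpha)=\frac12w(\alpha)-|\alpha|\geq0$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $q$ be any point of a complete sub-Riemannian manifold with a smooth volume, and let $j\geq0$. For every sufficiently large $b$, the series
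\[
F_{j,b}(\eta):=\sum_{w(\alpha)\ \mathrm{even}}\frac{U_{j+e(\alpha),\alpha}}{\Gamma\big(b+\frac12w(\alpha)\big)}\,(i\eta)^\alpha
\]
defines an entire function that is integrable on $\R^m$, and
\begin{equation}\label{eq:main}
a_j(q)=\frac{\Gamma\big(b-\frac12(Q-k)\big)}{(2\pi)^{m+k/2}}\int_{\R^m}F_{j,b}(\eta)\,d\eta .
\end{equation}
\end{theorem}

There is no restriction on the step, and $q$ need not be a regular point. The Gamma factors are those of Borel summation. In step two we have $e(\alpha)=0$, and they can be removed.

\begin{theorem}\label{th:two}
Assume that $\distr_q+[\distr,\distr]_q=T_qM$. Then for every $j\geq 0$
\begin{equation}\label{eq:two}
a_j(q)=\frac1{(2\pi)^{m+k/2}}\int_{\R^m}U_j(i\eta)\,d\eta .
\end{equation}
In particular, $a_1(q)$ is obtained by integrating
\begin{equation}\label{eq:U1}
U_1(\theta)=U_0(\theta)\int_0^1\Big(\frac18\|\nabla\log W_{s\theta}\|^2-\frac14\Delta\log W_{s\theta}\Big)(q)\,ds .
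\end{equation}
\end{theorem}

\begin{remark}
In step two, $N$ may be any submanifold through $q$ complementary to $\distr_q$. In the Riemannian case $N=\{q\}$ and there is no parameter $\theta$. Then \eqref{eq:rec} is \eqref{eq:MP}, and \eqref{eq:U1} is \eqref{eq:Riem}.
\end{remark}

\subsection{The conjecture of Agrachev, Barilari and Paoli}
Let $\J(\lam)$ be the Jacobian of $\exp_q:T^*_qM\to M$ at $\lam$, with respect to $\mu$ and the dual volume on $T_q^*M$. The main theorem of \cite{ABP} states that, along an ample and equiregular geodesic,
\begin{equation}\label{eq:ABP}
t^{k+m}\J(t\lam)=C_\lam\,t^{\mathcal N(\lam)}\,e^{\int_0^t\rho(\lam(s))ds}\Big(1-\frac{t^2}6\tr\RR_\lam+o(t^2)\Big),\qquad C_\lam>0.
\end{equation}
Here $\mathcal N(\lam)$ is an integer, $\lam(s)=e^{s\vec H}\lam$, $\rho$ is the volume geodesic derivative, and $\tr\RR_\lam$ is the Ricci curvature of \cite{ABR}.

In the Riemannian case, the three terms of \eqref{eq:Riem} are multiples of the traces of $\tr\RR_\lam$, of $\rho^2$ and of the derivative $\dot\rho$ along the flow. It is conjectured in \cite[Section 1.2]{ABP} that these three quantities describe the heat expansion in the sub-Riemannian case as well. This is true on contact $3$-manifolds with the Popp volume, by \cite{Bar}.

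We show that the conjecture fails even in its weakest form, where $a_1(q)$ is allowed to be an arbitrary function of the tangent cone and of the restrictions of $\tr\RR$, $\rho$ and $\dot\rho$ to $T_q^*M$.

\begin{theorem}\label{th:hom}
There exist two homogeneous contact sub-Riemannian manifolds $M$ and $M'$ of dimension seven, endowed with their Popp volumes, such that
\begin{itemize}
\item[(i)] their tangent cones are isometric;
\item[(ii)] $\rho$ vanishes identically on both;
\item[(iii)] their Ricci curvatures coincide, under the identification of cotangent spaces given by an isometry of the tangent cones;
\item[(iv)] $a_0(M)=a_0(M')$ and $a_1(M)>a_1(M')$.
\end{itemize}
\end{theorem}

The first space is $\Sp(1,1)/\Sp(1)$. The second is a circle bundle over $\C H^2\times S^2$. At a single point the conjecture already fails in dimension five, and within the class of contact metric structures.

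\begin{theorem}\label{th:five}
For every $d\geq2$ there exist a complete contact metric manifold of dimension $2d+1$, with its Popp volume, and a point $q$ with the following properties: $\rho$ vanishes identically, the Ricci curvature on $T_q^*M$ is that of the Heisenberg group, and $a_1(q)>0$.
\end{theorem}

On the Heisenberg group $a_1=0$ by homogeneity. Thus the volume distortion does give the heat invariants, but the second order expansion \eqref{eq:ABP} retains too little of it.

\subsection{On the relation with earlier work}
In \cite{CHT} the $a_j$ are expressed as iterated convolutions of the heat kernel of the tangent cone, which in general is not known beyond step two. For step two groups, the case $j=0$ of \eqref{eq:two} is the classical formula going back to Gaveau \cite{Gav}. The coefficient $a_1$ has been studied for several special geometries: CR manifolds \cite{BGS}, contact $3$-manifolds \cite{Bar}, contact metric manifolds \cite{Nag}, quaternionic contact manifolds \cite{Laa}, $H$-type foliations \cite{BMLV}, and step two structures on compact Lie groups \cite{BHY}. Related expansions for line bundles are in \cite{MMZ}, and the Ricci curvature of contact metric manifolds is computed in \cite{ABR2}. We claim no novelty for the evaluations in these special classes that occur in our proofs.

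The use of complex momenta for step two heat kernels is due to Gaveau, to Menikoff and Sj\"ostrand \cite{MS}, and to Beals, Gaveau and Greiner \cite{BGG}. The map $E_0$ is the normal exponential map studied in \cite{BRR}. We also borrow the combination of finite propagation speed and functional calculus from \cite{CGT}, which is used for sub-Laplacians in \cite{CHT}. To our knowledge, the recursion \eqref{eq:rec} for all coefficients, and its summation in arbitrary step, are new.

The difficulty is that the $U_l$ only give the moments of the heat kernel along $N$. Beyond step two the kernel is not expected to have exponential moments, so there is no direct way to recover it from them. We write it as an average of compactly supported wave kernels, whose moments differ from those of the heat kernel by Gamma factors. For compactly supported functions the moment problem is solved by Fourier inversion.

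\subsection{Structure of the paper}
Section \ref{s:setting} fixes the setting. Section \ref{s:tubes} relates the transport coefficients to the moments of the heat kernel. Section \ref{s:contact} treats contact manifolds and introduces the examples. The four theorems are proved in Section \ref{s:proof}, and two computations are postponed to the appendices.

\section{General setting}\label{s:setting}

Let $\distr\subset TM$ be a bracket-generating distribution of constant rank $k$ with a smooth inner product, and assume that the associated distance is complete. In a local orthonormal frame $X_1,\dots,X_k$,
\[
H(\lam)=\frac12\sum_i\la\lam,X_i\ra^2,\qquad \Delta=\sum_i\big(X_i^2+(\mathrm{div}_\mu X_i)X_i\big).
\]
The operator $\Delta$ is essentially self-adjoint \cite{Str}. The kernel $p_t$ of $e^{t\Delta/2}$ with respect to $\mu$ is smooth, nonnegative and of mass at most one. We write $e_y$ for the Dirac mass at $y$, relative to $\mu$.

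Let $\delta_\eps(x,z)=(\eps x,\eps^{w_1}z_1,\dots,\eps^{w_m}z_m)$. We use three standard facts.

\begin{itemize}
\item[(F1)] On every bounded subset of $\R^{k+m}$, the fields $X_i^\eps=\eps\,\delta_\eps^*X_i$ and the volume $\mu^\eps=\eps^{-Q}\delta_\eps^*\mu$ extend smoothly to $\eps=0$. The limit is the tangent cone, which is complete and bracket-generating \cite{Bel}.
\item[(F2)] The distribution $\cos(\tau\sqrt{-\Delta})e_q$ is supported in the closed ball of radius $|\tau|$ about $q$. It depends only on the structure near this ball \cite{Mel}.
\item[(F3)] Let $\Delta^\eps$ be a smooth compact family of sub-Laplacians on a closed manifold, each defined by a bracket-generating family of vector fields, possibly of varying rank. Then there is $s_0>0$ such that
\[
\|f\|_{H^{s+s_0}}\leq C_s\big(\|\Delta^\eps f\|_{H^s}+\|f\|_{H^s}\big)
\]
for all $s$, uniformly in $\eps$. The corresponding local estimates hold on any manifold. These are H\"ormander's estimates; see the appendix of \cite{CHT} for the dependence on parameters.
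\end{itemize}

\section{Geodesic tubes and transport coefficients}\label{s:tubes}

The covector $\lam_\theta(y,0)$ annihilates $\distr$, so it is a zero of $\vec H$. This explains why $E_\theta(y,0)=y$. Define a skew-symmetric operator $J_\theta$ on $\distr_q$ by $\la J_\theta X,Y\ra=(\theta\cdot dz)([X,Y]_q)$ for horizontal fields $X,Y$.

\begin{lemma}\label{l:hol}
For small $\theta$ the map $E_\theta$ is a local diffeomorphism at $(q,0)$, and
\begin{equation}\label{eq:W0}
W_\theta(q)=\det\frac{\sinh(J_\theta/2)}{J_\theta/2}.
\end{equation}
Each $U_l(\theta)$ extends holomorphically to a neighborhood of $i\R^m$.
\end{lemma}

\begin{proof}
Linearize Hamilton's equations at the fixed point $\lam_\theta(q,0)$. The horizontal momentum satisfies $\dot v=J_\theta v$, and the velocity of the base point is $v$. Hence the differential of $E_\theta$ at $(q,0)$ is the identity on $T_qN$ and is $\int_0^1e^{sJ_\theta}ds$ on $\distr_q$. This gives \eqref{eq:W0}.

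The higher derivatives of $E_\theta$ at $(q,0)$ are found by solving the higher variational equations at the same fixed point. These are linear equations whose coefficients are polynomial in $\theta$, so the derivatives are entire in $\theta$. Consequently, the derivatives at $q$ of $E_\theta^{-1}$, of $W_\theta^{-1/2}$ and, by \eqref{eq:rec}, of every $U_l(\cdot\,;\theta)$ are holomorphic on the open star-shaped set where $W_{s\theta}(q)\neq0$ for all $s\in[0,1]$. This set contains $i\R^m$, because $J_{i\eta}$ has real eigenvalues.
\end{proof}

Fix $\chi\in C_c^\infty(N)$ with small support and equal to one near $q$.

\begin{prop}\label{p:mom}
For every multi-index $\alpha$, as $t\to0$,
\begin{equation}\label{eq:mom}
(2\pi t)^{k/2}\int_Np_t(q,\cdot)\,\frac{(-z)^\alpha}{\alpha!}\,\chi\,\sigma\;\sim\;\sum_{l\geq0}U_{l,\alpha}\,t^{\,l+|\alpha|}.
\end{equation}
\end{prop}

\begin{proof}
Let $\vartheta$ range in a bounded subset of $\R^m$. For small $t>0$ define a function near $q$ by
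\[
\varphi\big(t,E_{t\vartheta}(y,v)\big)=\frac{\|v\|^2}{2t}+\vartheta\cdot z(y).
\]
The covectors $\lam_\vartheta(y,v)$ form a Lagrangian submanifold on which the Liouville form is $d(\vartheta\cdot z)$. By homogeneity of $H$, they generate the geodesics $\gamma(t)=E_{t\vartheta}(y,tv)$. The method of characteristics gives
\[
\partial_t\varphi+\tfrac12\|\nabla\varphi\|^2=0,\qquad \dot\gamma=\nabla\varphi .
\]
The Jacobian of $(y,v)\mapsto\gamma(t)$ is $t^kW_{t\vartheta}(\gamma(t))$. Its logarithmic derivative in $t$ is therefore $\Delta\varphi$. For any function $A(t,\cdot)$ we obtain, along $\gamma$,
\begin{equation}\label{eq:transport}
e^{\varphi}\big(\partial_t-\tfrac12\Delta\big)(e^{-\varphi}A)=(t^kW_{t\vartheta})^{-1/2}\frac{d}{dt}\Big[(t^kW_{t\vartheta})^{1/2}A\Big]-\tfrac12\Delta A .
\end{equation}

Let $U_l^\chi$ be defined by \eqref{eq:rec} with $U_l,U_{l-1}$ replaced by $U^\chi_l,U^\chi_{l-1}$, starting from $U_0^\chi=\chi(y)U_0$, where $y$ is the foot point on $N$. The foot point is constant along $\gamma$. Hence $U_l^\chi$ vanishes when $y\notin\operatorname{supp}\chi$, and $U_l^\chi=U_l$ near $q$. Let $\chi_1(v)$ be a cutoff equal to one near $v=0$. For an integer $l_0>k$ set
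\[
\Psi(t,\cdot)=(2\pi t)^{-k/2}e^{-\varphi}\chi_1\sum_{l\leq l_0}t^l\,U_l^\chi(\cdot\,;t\vartheta).
\]
The recursion says that the terms produced by \eqref{eq:transport} cancel in pairs, except for the one containing $\Delta U^\chi_{l_0}$. The terms containing derivatives of $\chi_1$ are exponentially small. Thus
\[
\big\|(\partial_t-\tfrac12\Delta)\Psi\big\|_\infty=O(t^{l_0-k/2}).
\]
The same bound holds after any number of derivatives in $\vartheta$, since the $\vartheta$-derivatives of $\varphi$ are bounded.

We have $W_0=1$ on $N$. Integrating in the coordinates $(y,v)$ shows that $\Psi(t,\cdot)\mu$ tends weakly to $e^{-\vartheta\cdot z}\chi\sigma$ as $t\to0$. Duhamel's formula and the bound on the mass of $p_t$ now give
\[
\int_Np_t(q,\cdot)\,e^{-\vartheta\cdot z}\chi\,\sigma=\Psi(t,q)+O(t^{l_0+1-k/2}),
\]
together with all $\vartheta$-derivatives. Finally $\varphi(t,q)=0$, so $\Psi(t,q)=(2\pi t)^{-k/2}\sum_{l\le l_0}t^lU_l(t\vartheta)$. Differentiating at $\vartheta=0$ proves \eqref{eq:mom}.
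\end{proof}

\section{Contact manifolds}\label{s:contact}

Let $(B,g)$ be a complete Riemannian manifold of dimension $2d$ with a symplectic form $\Omega=g(J\cdot,\cdot)$. We do not assume that $J^2=-1$. Let $M\to B$ be a principal $\R$- or circle bundle with a connection form $\omega$ such that $d\omega=\Omega$. We lift $g$ to $\distr=\ker\omega$ and take $\mu=\omega\wedge\vol_g$.

In all our examples the spectrum of $J$ is constant. Then $\mu$ is the Popp volume up to a constant factor that depends only on the tangent cone. Such a factor changes neither $\rho$ nor $\tr\RR$, and it multiplies all the $a_j$ by the same number.

A covector is written $\lam=(v,\eta)$, where $v\in\distr_q$ and $\eta$ is its value on the Reeb field. The corresponding geodesic is the horizontal lift of a solution of $\nabla_t\dot\gamma=-\eta J\dot\gamma$. If $v\neq0$, it is ample and equiregular with $\mathcal N=2d+3$ \cite{ABP}.

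\subsection{The Ricci curvature}
Let $\J_{p,r}$ be the term of degree $p$ in $v$ and $r$ in $\eta$ in the Taylor series of $\J$. Let $R$ and $\Ric$ be the curvature tensors of $B$, and put
\begin{equation}\label{eq:P}
\PP(v):=\Ric(v,v)\|Jv\|^2-\frac35\la R(Jv,v)v,Jv\ra+\frac15\|(\nabla_vJ)v\|^2 .
\end{equation}

\begin{lemma}\label{l:ric}
Assume that $\|J\dot\gamma\|$ is constant along every Riemannian geodesic of $B$. Then $\rho\equiv0$. If moreover $\J_{3,1}=0$ at $q$, then
\[
\tr\RR_\lam=\tr\widehat\RR_\lam+\frac{\PP(v)}{\|Jv\|^2},\qquad\lam\in T^*_qM,
\]
where $\widehat\RR$ is the curvature of the tangent cone at $q$.
\end{lemma}

\begin{proof}
By (F1), $\eps^{-2}\J(\eps v,\eta)$ tends to the Jacobian of the tangent cone. So $\J_{p,r}=0$ for $p<2$, and the $\J_{2,r}$ are those of the tangent cone. The cone has the orthogonal symmetries of $\distr_q$ that commute with $J$. It also has those that anticommute with $J$, and these reverse $\eta$. Hence its Jacobian is even in $\eta$, and $\J_{2,1}=0$.

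We now compute $\J(v,0)$. Let $\gamma:[0,1]\to B$ be the Riemannian geodesic with initial velocity $v$, and let $f=J\dot\gamma$. Varying $\eta$ gives a field $V$ along $\gamma$ with $V''+R(V,\dot\gamma)\dot\gamma=-f$ and $V(0)=0$. By adding a variation of $v$, which does not change the determinant, we arrange that $V(1)=0$. Then $V=\mathcal Gf$, where $\mathcal G$ is the Dirichlet inverse of $-\nabla_t^2-R(\cdot,\dot\gamma)\dot\gamma$. The endpoint of the horizontal lift moves along the fiber by $\int_0^1\Omega(\dot\gamma,V)=\la f,\mathcal Gf\ra_{L^2}$. The Jacobian matrix is now block triangular, and
\[
\J(v,0)=\Big(1-\tfrac16\Ric(v,v)+O(\|v\|^3)\Big)\la f,\mathcal Gf\ra_{L^2}.
\]

In a parallel frame, $\mathcal G=\mathcal G_0+\mathcal G_0R(\cdot,v)v\,\mathcal G_0+O(\|v\|^3)$, where $\mathcal G_0(s,s')=\min(s,s')-ss'$. Since $\|f\|$ is constant,
\[
\la f(s),f(s')\ra=\|Jv\|^2-\tfrac12(s-s')^2\|(\nabla_vJ)v\|^2+O(\|v\|^5).
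\]
We have $\iint\mathcal G_0=\frac1{12}$, $\iint(s-s')^2\mathcal G_0=\frac1{180}$ and $\int(\mathcal G_01)^2=\frac1{120}$. It follows that
\[
12\,\J(v,0)=\|Jv\|^2-\tfrac16\PP(v)+O(\|v\|^5).
\]

In particular $\J_{3,0}+\J_{2,1}=0$ at every point, and \eqref{eq:ABP} gives $\rho\equiv0$. Then \eqref{eq:ABP} gives $\tr\RR_\lam=-6(\J_{2,2}+\J_{3,1}+\J_{4,0})/\J_{2,0}$. The term $\J_{2,2}$ contributes $\tr\widehat\RR_\lam$, which concludes the proof.
\end{proof}

\subsection{The first transport coefficient}
We take for $N$ the fiber through $q$, parametrized by the Reeb flow. Then $W_\theta$ is the Jacobian of the time one map $v\mapsto\gamma(1)$ of $\nabla_t\dot\gamma=-\theta J\dot\gamma$ on $B$. On functions of the base, $\Delta$ acts as the Laplacian of $B$. Put
\[
\mathcal A(u):=\frac{U_1(2iu)}{U_0(2iu)},\qquad L(u):=\coth u-\frac1u,\qquad h(u):=\frac{\coth u}{u}-\frac1{\sinh^2u}.
\]
If $J$ has eigenvalues $\pm i\beta_1,\dots,\pm i\beta_d$, then $U_0(2iu)=\prod_j\beta_ju/\sinh(\beta_ju)$ by \eqref{eq:W0}. We denote by $\la\cdot\ra$ the average over $u\in\R$ with this weight. Theorem \ref{th:two} then reads
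\begin{equation}\label{eq:avg}
a_1/a_0=\la\mathcal A\ra .
\end{equation}
By \eqref{eq:U1}, the function $\mathcal A$ is additive under products of bases.

We record some elementary facts. From $L(u)=\sum_{j\geq1}2u/(u^2+\pi^2j^2)$ we get $L'\leq L/u\leq\frac13$. Moreover $h=L'+L/u=1-L^2-L/u$. The even function $\phi(u):=uL(u)$ is increasing for $u>0$, and
\begin{equation}\label{eq:ineq}
\frac{L(u)}u\leq\frac13,\qquad\frac23-\frac{\phi(u)}3\leq h(u)\leq\frac23,\qquad\sum_{j=1}^d\la\phi(\beta_ju)\ra=1 .
\end{equation}
The last identity expresses that the derivative of $uU_0(2iu)$ has integral zero.

\begin{lemma}\label{l:kahler}
Let $B$ be a complex space form of complex dimension $d$ and holomorphic sectional curvature $c$, and let $\Omega$ be $\beta$ times its K\"ahler form. Then $\mathcal A(u)=\frac18d(d+1)\,c\,h(\beta u)$.
\end{lemma}

\begin{proof}
We may take $\beta=1$. We may also take $c>0$, because the Taylor coefficients of $\mathcal A$ are polynomial in $c$.

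Each trajectory lies in a complex line, which is a round sphere of curvature $c$. On this sphere it is a rotation with angular speed $(\theta^2+c\|v\|^2)^{1/2}$. The chord $\varrho$ between its endpoints satisfies
\[
\varrho^2=\|v\|^2f(\theta^2+c\|v\|^2),\qquad f(r^2):=4r^{-2}\sin^2(r/2).
\]
A geodesic ball in $B$ has the volume of the Euclidean ball whose radius is the corresponding chord. By unitary invariance, $W_\theta=d(\varrho^{2d})/d(\|v\|^{2d})$. Therefore
\[
\log W_\theta=d\log f(\theta^2)+(d+1)\,c\,(\log f)'(\theta^2)\,\|v\|^2+O(\|v\|^4).
\]
At the origin, $\Delta\|v\|^2=4d/f(\theta^2)$. For $\theta=2iu$ we have $f=\sinh^2u/u^2$ and $(\log f)'=-L(u)/4u$. So at $q$ the gradient of $\log W_\theta$ vanishes, and
\[
\Delta\log W_\theta=-d(d+1)\,c\,\frac{uL(u)}{\sinh^2u}=-\tfrac12d(d+1)\,c\,(uh)'(u).
\]
The claim follows from \eqref{eq:U1}.
\end{proof}

\subsection{A family of homogeneous spaces}
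For $\beta\neq0$, consider the Lie algebra of quaternionic matrices
\[
\begin{pmatrix}\beta p&x\\-\beta\bar x&\beta y\end{pmatrix},\qquad p,y\in\im\HH,\quad x\in\HH .
\]
The associated group $G_\beta$ is isomorphic to $\Sp(2)$ if $\beta>0$ and to $\Sp(1,1)$ if $\beta<0$. Denote each element by the corresponding letter. Then $p$ commutes with $y$, and
\begin{equation}\label{eq:brackets}
\begin{gathered}
[p,x]=\beta px,\qquad[y,x]=-\beta xy,\qquad[x,x']=-2\big(\im(x\bar x'),\im(\bar xx')\big),\\
[p,p']=\beta(pp'-p'p),\qquad[y,y']=\beta(yy'-y'y),
\end{gathered}
\end{equation}
where the pair lists the $p$- and $y$-components.

Let $M_\beta=G_\beta/\Sp(1)$, where $\Sp(1)$ is generated by the elements $p$. Let $\HH'=\mathrm{span}(\mathbf j,\mathbf k)\subset\im\HH$. We give $M_\beta$ the invariant contact form $\omega=\frac12\la y,\mathbf i\ra$. Its kernel consists of the vectors $v=x+w$ with $x\in\HH$ and $w\in\HH'$, and we give it the metric $\|v\|^2=|x|^2+|w|^2$.

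The space $M_\beta$ is a circle bundle of the type above over $B_\beta=G_\beta/(\Sp(1)\times\mathrm U(1))$, which is the twistor space of $S^4$ or of $\R H^4$. From \eqref{eq:brackets} and $d\omega(v,v')=-\omega([v,v'])$ we get
\[
J(x+w)=x\mathbf i+\beta\,w\mathbf i .
\]
Write $X=|x|^2$ and $Y=|w|^2$. The next two lemmas are proved in Appendices \ref{s:appA} and \ref{s:appB}.

\begin{lemma}\label{l:curv}
On $B_\beta$, the functions $X$ and $Y$ are constant along geodesics, and
\begin{align*}
\Ric(v,v)&=(12\beta-4)X+(4\beta^2+4)Y,\\
\la R(Jv,v)v,Jv\ra&=4\beta X^2+(13\beta^2-6\beta+1)XY+4\beta^4Y^2,\\
\|(\nabla_vJ)v\|^2&=9(\beta-1)^2XY .
\end{align*}
\end{lemma}

\begin{lemma}\label{l:spec}
On $M_\beta$ we have
\[
\mathcal A(u)=3\beta h(u)+\beta^2h(\beta u)+2\beta-2\beta\coth(\beta u)L(u).
\]
\end{lemma}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{th:main}}
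For a large real number $a$, consider the Bessel function
\[
\Phi(\xi)=\Gamma(a)\sum_{j\geq0}\frac{(-\xi^2/2)^j}{j!\,\Gamma(a+j)}=c_a\int_{-\sqrt2}^{\sqrt2}(2-\tau^2)^{a-3/2}\cos(\tau\xi)\,d\tau .
\]
Integrating the series term by term gives
\begin{equation}\label{eq:sub}
e^{-t\xi^2/2}=\frac1{\Gamma(a)}\int_0^\infty e^{-s}s^{a-1}\,\Phi(\sqrt{ts}\,\xi)\,ds .
\end{equation}
Let $\Phi_\eps(q,\cdot)$ be the kernel of $\Phi(\eps\sqrt{-\Delta})$.

\begin{lemma}\label{l:wave}
Let $r\in\mathbb N$ and let $a$ be sufficiently large. There exist $\eps_0>0$, a compact set $C\subset\R^{k+m}$, and a function $K^\eps(y)$ of class $C^r$ on $[0,\eps_0]\times\R^{k+m}$, vanishing for $y\notin C$, with the following properties.
\begin{itemize}
\item[(i)] For $0<\eps\leq\eps_0$, the kernel $\Phi_\eps(q,\cdot)$ is supported in $\delta_\eps C$, and $\Phi_\eps(q,\delta_\eps y)=\eps^{-Q}K^\eps(y)$.
\item[(ii)] For $\eps\geq\eps_0$, the kernel $\Phi_\eps(q,\cdot)$ is continuous and locally bounded, uniformly in $\eps$.
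\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a closed box containing the ball of radius $2$ of the tangent cone. By (F1), for small $\eps$ its interior contains the closed ball of radius $\sqrt2$ of the structure $(X_i^\eps)$. Embed a neighborhood of $C$ in a torus. Away from $C$, cut off the $X_i^\eps$, add fields that span the tangent space, and extend $\mu^\eps$. This produces a smooth family $\Delta^\eps$ as in (F3), self-adjoint with respect to $\mu^\eps$. Put
\[
K^\eps=\Phi(\sqrt{-\Delta^\eps})\,e_0 .
\]
By (F2) and scaling, $K^\eps$ is supported in $C$ and (i) holds. We must prove its regularity.

By (F3), duality and interpolation, the resolvent $\mathsf R_\eps=(1-\Delta^\eps)^{-1}$ maps $H^s$ to $H^{s+s_0}$ for every real $s$, uniformly in $\eps$. The operators $\cos(\tau\sqrt{-\Delta^\eps})$ and $\sin(\tau\sqrt{-\Delta^\eps})/\sqrt{-\Delta^\eps}$ are bounded on $L^2$ and commute with $\Delta^\eps$. So they map $H^{2l}$ to $H^{ls_0}$ for every integer $l\geq 0$, uniformly for $|\tau|\leq\sqrt2$.

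By Duhamel's formula, each $\eps$-derivative of these operators is an iterated integral of products of the same operators and of second order differential operators. Hence, given $s$, there is $s'$ such that $\eps\mapsto\cos(\tau\sqrt{-\Delta^\eps})$ is of class $C^r$ with values in $\mathcal L(H^{s'},H^s)$, uniformly in $\tau$. We choose $s$ so that $H^s\subset C^r$.

Next, $\partial_\eps\mathsf R_\eps=\mathsf R_\eps(\partial_\eps\Delta^\eps)\mathsf R_\eps$. So a derivative of order $i$ of $\mathsf R_\eps^{\,l}$ gains at least $ls_0-2i$ derivatives. The mass $e_0$ does not depend on $\eps$, because the density of $\mu^\eps$ at the origin does not. Thus, for $l$ large, $\eps\mapsto\mathsf R_\eps^{\,l}e_0$ is of class $C^r$ with values in $H^{s'}$.

If $a>2l+2$, integration by parts gives $(1+\xi^2)^l\Phi(\xi)=\int_{-\sqrt2}^{\sqrt2}\psi(\tau)\cos(\tau\xi)\,d\tau$ with $\psi$ integrable. Then
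\[
K^\eps=\int_{-\sqrt2}^{\sqrt2}\psi(\tau)\cos(\tau\sqrt{-\Delta^\eps})\,\mathsf R_\eps^{\,l}e_0\,d\tau
\]
is of class $C^r$ in $(\eps,y)$.

For (ii), the local form of (F3) shows that $y\mapsto(1-\Delta)^{-l}e_y$ is continuous with values in $L^2(M)$ when $l$ is large. For $a$ large, $(1+\xi^2)^{2l}\Phi(\eps\xi)$ is bounded uniformly in $\xi$ and $\eps\geq\eps_0$. The spectral theorem gives (ii).
\end{proof}

Fix $j$, take $r=2j+m+5$, and decrease $\eps_0$ so that $\chi=1$ on $N\cap\delta_\eps C$ for $\eps\leq\eps_0$. Write $\sigma=\varpi(z)dz$, so that $\varpi(0)=1$. By Taylor's formula,
\[
\kappa^\eps(z):=K^\eps(0,z)\,\varpi(\delta_\eps z)=\sum_{i\leq2j+3}\eps^i\kappa_i(z)+O(\eps^{2j+4}),
\]
where $\kappa_i\in C^{m+1}_c(\R^m)$ and the remainder is uniform, with support in a fixed compact set.

Apply \eqref{eq:sub} to $\sqrt{-\Delta}$ and use Lemma \ref{l:wave} with $\eps=\sqrt{ts}$. The range $\eps\geq\eps_0$ contributes an exponentially small term. On the diagonal we find
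\[
p_t(q,q)=\frac1{\Gamma(a)}\int_0^{\eps_0^2/t}e^{-s}s^{a-1}(ts)^{-Q/2}\kappa^{\sqrt{ts}}(0)\,ds+O(e^{-c/t}).
\]
Comparing with \eqref{eq:heat}, we get
\begin{equation}\label{eq:aj}
a_j(q)=\frac{\Gamma(a+j-Q/2)}{\Gamma(a)}\,\kappa_{2j}(0).
\end{equation}
In the same way, for a bounded function $f$ with support in a fixed compact subset of $N$,
\begin{equation}\label{eq:test}
\int_Np_t(q,\cdot)f\sigma=\frac1{\Gamma(a)}\int_0^{\eps_0^2/t}e^{-s}s^{a-1}(ts)^{-k/2}\int\kappa^{\sqrt{ts}}(z)f(\delta_{\sqrt{ts}}z)\,dz\,ds+O\big(e^{-c/t}\|f\|_\infty\big).
\end{equation}

Take $f=\chi\,(-z)^\alpha/\alpha!$ in \eqref{eq:test}, and compare the coefficient of $t^{(w(\alpha)+i-k)/2}$ with \eqref{eq:mom}. For $i\leq2j+3$ and every $\alpha$ we obtain
\begin{equation}\label{eq:compare}
(2\pi)^{k/2}\,\frac{\Gamma\big(a+\frac12(w(\alpha)+i-k)\big)}{\Gamma(a)}\int\kappa_i(z)\frac{(-z)^\alpha}{\alpha!}\,dz=
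\begin{cases}U_{i/2+e(\alpha),\alpha}&\text{if $i+w(\alpha)$ is even,}\\0&\text{otherwise.}\end{cases}
\end{equation}
We stress that the same value of $a$ works for all $\alpha$.

Since $\kappa_{2j}$ has compact support, its Fourier transform $\widehat\kappa_{2j}(\eta)=\int\kappa_{2j}e^{-i\eta\cdot z}dz$ is entire, and its Taylor coefficients are given by these moments. With $b=a+j-k/2$, identity \eqref{eq:compare} says that
\begin{equation}\label{eq:FT}
F_{j,b}=\frac{(2\pi)^{k/2}}{\Gamma(a)}\,\widehat\kappa_{2j}.
\end{equation}
This function is integrable because $\kappa_{2j}\in C_c^{m+1}$. Fourier inversion gives $\kappa_{2j}(0)=(2\pi)^{-m}\int\widehat\kappa_{2j}$. Substituting in \eqref{eq:aj} proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{th:two}}
Now $w(\alpha)=2|\alpha|$ and $Q-k=2m$. By \eqref{eq:FT} we have $|F_{j,b}(\eta)|\leq Ce^{C|\im\eta|}$. Hence the integral in
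\begin{equation}\label{eq:laplace}
U_j(i\eta)=\int_0^\infty e^{-s}s^{b-1}F_{j,b}(s\eta)\,ds
\end{equation}
is holomorphic in a tube around $\R^m$. The two sides have the same Taylor series at the origin. By Lemma \ref{l:hol}, they agree on $\R^m$. Fubini's theorem gives
\[
\int_{\R^m}U_j(i\eta)\,d\eta=\Gamma(b-m)\int_{\R^m}F_{j,b}(\eta)\,d\eta,
\]
and \eqref{eq:two} follows from \eqref{eq:main}. Formula \eqref{eq:U1} is \eqref{eq:rec} for $l=1$ at the point $q$. \qed

\begin{remark}
In step two, \eqref{eq:compare} shows that all the moments of $\kappa_i$ vanish for odd $i$, so that $\kappa_i=0$. Take $f=\chi e^{-i\eta\cdot z/t}$ in \eqref{eq:test} and use \eqref{eq:FT} and \eqref{eq:laplace}. We get, for $\eta\in\R^m$,
\begin{equation}\label{eq:mode}
(2\pi t)^{k/2}\int_Np_t(q,\cdot)\,e^{-i\eta\cdot z/t}\chi\,\sigma=U_0(i\eta)+t\,U_1(i\eta)+O(t^2).
\end{equation}
By \eqref{eq:test}, the cutoff may be omitted when $N$ is compact. We use this in Appendix \ref{s:appB}.
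\end{remark}

\subsection{Proof of Theorem \ref{th:hom}}
The polynomial $30\gamma^3-25\gamma^2-36$ is negative at $\gamma=1$, so it has a root $\gamma>1$. Put $\beta=-\gamma$. Then
\begin{equation}\label{eq:cubic}
30\beta^3+25\beta^2+36=0 .
\end{equation}
Let $M=M_\beta$. Let $B'=\C H^2\times S^2$, where the factors have holomorphic sectional curvatures
\[
c_1=\frac{96\beta-40}9<0,\qquad c_2=4\beta^2+10>0,
\]
and K\"ahler forms $\Omega_1,\Omega_2$. Put $\Omega'=\Omega_1+\beta\Omega_2$. Its periods form a cyclic group, so it is the curvature of a circle bundle $M'\to B'$ with fibers of suitable length. Since $B'$ is simply connected, its holomorphic isometries lift, and $M'$ is homogeneous.

On both spaces $J$ has eigenvalues $\pm i,\pm i,\pm i\beta$. This proves (i), and shows that $a_0(M)=a_0(M')$. We identify $(\distr_q,J)$ with $(\distr_{q'},J')$ by an isometry. On $B'$, the functions $X$ and $Y$ are then the squared norms of the components in the two factors.

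On both bases $\|Jv\|^2=X+\beta^2Y$ is constant along geodesics, so (ii) follows from Lemma \ref{l:ric}. On both spaces the stabilizer of a point fixes $\eta$ and is transitive on the level sets of $(X,Y)$. Hence $\J$ is even in $v$, and $\J_{3,1}=0$. To prove (iii) it remains to compare the polynomials $\PP$. By Lemma \ref{l:curv},
\[
\PP(v)=\Big(\frac{48}5\beta-4\Big)X^2+\Big(12\beta^3-6\beta^2+\frac{26}5\Big)XY+\beta^2\Big(\frac85\beta^2+4\Big)Y^2 .
\]
On $B'$ we have $\nabla J=0$, $\Ric(v,v)=\frac32c_1X+c_2Y$ and $\la R(Jv,v)v,Jv\ra=c_1X^2+\beta^2c_2Y^2$. Therefore
\[
\PP'(v)=\frac9{10}c_1X^2+\Big(\frac32\beta^2c_1+c_2\Big)XY+\frac25\beta^2c_2Y^2 .
\]
The coefficients of $X^2$ and $Y^2$ agree by the choice of $c_1$ and $c_2$. The coefficient of $XY$ in $\PP'-\PP$ is
\[
4\beta^3+\frac{10}3\beta^2+\frac{24}5=\frac2{15}\big(30\beta^3+25\beta^2+36\big)=0 .
\]
This proves (iii).

By Lemma \ref{l:kahler} and additivity, $\mathcal A'=\frac34c_1h(u)+\frac14c_2h(\beta u)$ on $M'$. Lemma \ref{l:spec} then gives
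\[
\mathcal A-\mathcal A'=\Big(5\gamma+\frac{10}3\Big)h(u)-\frac52h(\gamma u)-2\gamma-2\,\frac{L(u)}u\big(1+\phi(\gamma u)\big).
\]
The pointwise bounds in \eqref{eq:ineq} yield
\[
\mathcal A-\mathcal A'\geq\frac{4\gamma}3-\frac19-\Big(\frac{5\gamma}3+\frac{10}9\Big)\phi(u)-\frac23\phi(\gamma u).
\]
Moreover $2\la\phi(u)\ra+\la\phi(\gamma u)\ra=1$. Since $\gamma>1$, this implies $\la\phi(u)\ra\leq\frac13$. By \eqref{eq:avg},
\[
\frac{a_1(M)-a_1(M')}{a_0}\geq\frac{4\gamma}3-\frac79-\Big(\frac{5\gamma}3-\frac29\Big)\la\phi(u)\ra\geq\frac{21\gamma-19}{27}>0 .
\]
This proves (iv). \qed

\subsection{Proof of Theorem \ref{th:five}}
We consider bundles over almost K\"ahler bases, that is, we assume $J^2=-1$. These are contact metric manifolds, and $\rho\equiv0$ by Lemma \ref{l:ric}. Let $\EE$ be the mean over a standard Gaussian vector $v$ in a tangent space of $B$, and let $S$ be the scalar curvature of $B$. Put
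\[
\TT:=\EE\|(\nabla_vJ)v\|^2 .
\]
If $\TT=0$, then $\nabla\Omega$ is totally skew, and $d\Omega=0$ forces $\nabla J=0$ at the point.

\emph{Step 1: invariants of weight one and two.}
Take Darboux coordinates $\zeta\in\C^d$ in which $g(0)$ is standard. Then $g=\la e^A\cdot,\cdot\ra$, where the quadratic form of $A$ is $\re\sum a_{ij}(\zeta)d\zeta_id\zeta_j$. Let $A_1$ and $A_2$ be the linear and quadratic terms of $A$.

The flow of a real homogeneous Hamiltonian $f$ changes the matrix $(a_{ij})$, to leading order, by a real multiple of $\sqrt{-1}\,(\partial_{\zeta_i}\partial_{\zeta_j}f)$. With cubic Hamiltonians we remove the terms of $A_1$ that are linear in $\bar\zeta$, and the totally symmetric part of those linear in $\zeta$. What remains of $A_1$ lies in the module $\mathsf E$ of complex $3$-tensors of mixed symmetry. This is an irreducible $\mathrm U(d)$-module on which the center acts by a character of degree $\pm3$.

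By scaling, $\J_{3,1}$ depends linearly on $A_1$. The module $\mathsf E$ does not occur in the space of cubic polynomials in $v$. So $\J_{3,1}=0$, and the second part of Lemma \ref{l:ric} applies.

A scalar invariant of weight two is the sum of a quadratic form in $A_1$ and a linear form in $A_2$. On $\mathsf E$ there is only one invariant quadratic form, up to scale. The invariant linear forms in $A_2$ are the real and imaginary parts of $\sum\partial_{\bar\zeta_i}\partial_{\bar\zeta_j}a_{ij}(0)$. The Hamiltonian $|\zeta|^4$ changes the imaginary part, so only the real part can occur. Thus the scalar invariants of weight two form a space of dimension at most two.

\emph{Step 2: the formula for $a_1$.}
The quantities $S$, $\TT$, $\EE\la R(Jv,v)v,Jv\ra$ and $\mathcal A(u)$, for fixed $u$, are invariants of weight two. None of them changes if $B$ is multiplied by a flat $\C$. We evaluate them on a surface of constant curvature $c$ and on $B_{-1}$, which is almost K\"ahler. We use Lemmas \ref{l:kahler}, \ref{l:curv} and \ref{l:spec}, the identity $L(u)\coth u=1-h(u)$, and $\EE X^2=24$, $\EE XY=\EE Y^2=8$:
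\[
\begin{array}{c|cccc}
&S&\TT&\EE\la R(Jv,v)v,Jv\ra&\mathcal A\\\hline
\text{surface}&2c&0&8c&ch/4\\
B_{-1}&-48&288&96&-4
\end{array}
\]
By Step 1, these two examples, multiplied by flat factors, determine the linear relations among the four quantities for $d\geq3$. The case $d=2$ follows by taking a product with $\C$. We obtain
\[
\EE\la R(Jv,v)v,Jv\ra=4S+\TT,\qquad\mathcal A=\frac S8h+\frac{\TT}{48}\Big(h-\frac23\Big).
\]
Since $\EE\big(\Ric(v,v)\|v\|^2\big)=(2d+2)S$, formula \eqref{eq:P} gives $\EE\PP=\frac25\big((5d-1)S-\TT\big)$. Eliminating $S$ and using \eqref{eq:avg}, we find
\begin{equation}\label{eq:defect}
\frac{a_1}{a_0}=\frac{5\la h\ra}{16(5d-1)}\,\EE\PP+c_d\,\TT,\qquad c_d=\frac{\la h\ra}{8(5d-1)}+\frac{\la h\ra-\frac23}{48}.
\end{equation}
By \eqref{eq:ineq} we have $\la h\ra\geq\frac23-\frac1{3d}$. Hence
\[
c_d\geq\frac{7d-5}{144\,d\,(5d-1)}>0 .
\]
It now suffices to find a base with $\PP=0$ and $\TT>0$ at one point.

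\emph{Step 3: the example.}
Start from $A=\re(\zeta_1\,d\zeta_2^2)$ on $\C^d$. There is a $(1,0)$-form $d\zeta_2+\frac12\bar\zeta_1d\bar\zeta_2+O(|\zeta|^2)$, and its differential has a nonzero $(0,2)$-part at the origin. So $J$ is not integrable there, and $\TT>0$. The structure is invariant under $\zeta\mapsto e^{2\pi i/3}\zeta$. Therefore the quartic $\PP$ at the origin has bidegree $(2,2)$.

Let $f$ be a real polynomial of bidegree $(2,2)$. Subtract from $A$ the part $2\re\sum\partial_{\zeta_i}\partial_{\zeta_j}f\,d\zeta_id\zeta_j$ of the Hessian of $f$. This does not change $\nabla J$ at the origin. The full Hessian is a Lie derivative of the flat metric, so its linearized curvature vanishes. Hence the curvature at the origin changes by the linearized curvature of the Hermitian part of the Hessian. This is the K\"ahler curvature tensor with potential a multiple of $f$.

In this way we can add to $R$ any K\"ahler curvature tensor. Its holomorphic sectional curvature $\mathsf K(v)$ is an arbitrary real quartic of bidegree $(2,2)$. Its Ricci form is $\frac1{16}\Delta_0\mathsf K$, where $\Delta_0$ is the flat Laplacian. So $\PP$ changes by
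\[
\frac1{16}\|v\|^2\Delta_0\mathsf K-\frac35\mathsf K .
\]
On the three components of the decomposition into spherical harmonics, this operator has eigenvalues $-\frac35$, $\frac{d+2}4-\frac35$ and $\frac{d+1}2-\frac35$. It is invertible, so we can choose $f$ such that $\PP=0$ at the origin.

Finally, multiply $A$ by a cutoff equal to one near the origin, and take $M=\C^d\times\R$. This manifold is complete. By Lemma \ref{l:ric}, its Ricci curvature at the origin is that of the Heisenberg group. By \eqref{eq:defect}, we have $a_1=a_0c_d\TT>0$ there. \qed

\appendix

\section{Proof of Lemma \ref{l:curv}}\label{s:appA}

Let $\mathfrak m=\HH\oplus\HH'$, let $\mathfrak k$ be the isotropy algebra of $B_\beta$, and denote by $\perp$ the projection of $\HH$ onto $\HH'$. We use Nomizu's description of the Levi-Civita connection \cite[Chapter X]{KN}. It is given by the skew operators $\Lambda(v)$ on $\mathfrak m$ with
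\[
2\la\Lambda(v)v',v''\ra=\la[v,v']_{\mathfrak m},v''\ra+\la[v'',v]_{\mathfrak m},v'\ra+\la v,[v'',v']_{\mathfrak m}\ra .
\]
One has $\nabla_vJ=[\Lambda(v),J]$, the velocity of a geodesic satisfies $\dot v=-\Lambda(v)v$, and
\[
R(f,v)=[\Lambda(f),\Lambda(v)]-\Lambda([f,v]_{\mathfrak m})-\mathrm{ad}[f,v]_{\mathfrak k}.
\]
From \eqref{eq:brackets},
\[
\Lambda(x)x'=-(\bar xx')_\perp,\qquad\Lambda(x)w=xw,\qquad\Lambda(w)x=(1-\beta)xw,\qquad\Lambda(w)w'=0 .
\]

Let $v=x+w$ and $f=Jv$. Using $\mathbf iw=-w\mathbf i$, we find
\begin{align*}
\Lambda(v)v&=(2-\beta)xw,&\Lambda(v)f&=(2\beta-1)xw\mathbf i,\\
\Lambda(f)f&=\beta(2-\beta)xw,&\Lambda(f)v&=-(\beta^2-\beta+1)xw\mathbf i .
\end{align*}
The vector $\Lambda(v)v$ is orthogonal to $x$ and to $\HH'$, so $X$ and $Y$ are conserved. Also $(\nabla_vJ)v=\Lambda(v)f-J\Lambda(v)v=3(\beta-1)xw\mathbf i$, which gives the third formula of the lemma.

Next, $[f,v]_{\mathfrak m}=-\beta(1+\beta)xw\mathbf i$. The $\mathfrak k$-part of $[f,v]$ has components $p=-2x\mathbf i\bar x$ and $y=2(X+\beta^2Y)\mathbf i$. Hence
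\begin{align*}
\la[\Lambda(f),\Lambda(v)]v,f\ra&=-\big(\beta(2-\beta)^2+(2\beta-1)(\beta^2-\beta+1)\big)XY,\\
-\la\Lambda([f,v]_{\mathfrak m})v,f\ra&=\beta(1+\beta)^2XY,\\
-\la[[f,v]_{\mathfrak k},v],f\ra&=4\beta X^2+(2\beta^3+4\beta^2)XY+4\beta^4Y^2 .
\end{align*}
Their sum is the second formula.

Finally, $B_\beta\to G_\beta/(\Sp(1)\times\Sp(1))$ is a Riemannian submersion with totally geodesic fibers. By \eqref{eq:brackets}, the base has constant curvature $4\beta$ and the fibers have curvature $4\beta^2$. By O'Neill's formulas, orthonormal pairs $(x,x')$, $(x,w)$ and $(w,w')$ have sectional curvatures $4\beta-3|(\bar xx')_\perp|^2$, $1$ and $4\beta^2$. Summing gives the Ricci eigenvalues $12\beta-6+2$ on $\HH$ and $4\beta^2+4$ on $\HH'$. There is no mixed term, by isotropy invariance. \qed

\section{Proof of Lemma \ref{l:spec}}\label{s:appB}

Use exponential coordinates on $M_\beta$, taken on the span of the elements $x$ and $y$. The structure constants \eqref{eq:brackets} are polynomial in $\beta$. Hence so are the Taylor coefficients of $H$ and $\mu$, and so are those of $\mathcal A$ at $u=0$. The same is true for the right hand side of the lemma. It therefore suffices to treat $\beta>0$.

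In this case $M_\beta=S^7$. Let $\Delta_S$ be the round Laplacian, let $\Delta_F$ be the Laplacian along the fibers of $S^7\to S^4$, and let $Z$ be the generator of the right multiplication by $e^{s\mathbf i}$. Conjugating by $\mathrm{diag}(1,\sqrt\beta)$, we see that
\[
\Delta=\beta(\Delta_S-\Delta_F)+\beta^2(\Delta_F-Z^2),
\]
and that the Reeb field is $2\beta Z$.

Under $\Sp(2)\times\Sp(1)$, the space $L^2(S^7)$ is the sum of the modules $V_{j,r}\otimes\C^{j+1}$ with $j\geq0$ and $r\geq1$. Each of them consists of spherical harmonics of degree $j+2r-2$. The module $V_{j,r}$ has highest weight $(j+r-1,r-1)$, and
\[
\dim V_{j,r}=\tfrac16\,r(j+1)(j+r+1)(j+2r+1).
\]
On this summand, $-\Delta_F=j(j+2)$ and $-\Delta_S+\Delta_F=4r(j+1)+4r^2-8$.

Consider the subspace where $Z=i\ell$, with $\ell>0$. It meets the summands with $j+1=\ell+c$, where $c\geq1$ is odd, in one copy of $V_{j,r}$ each. Fix $u>0$ and put $t=u/(\beta\ell)$. The trace of $e^{t\Delta/2}$ on this subspace is
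\[
\sum_{r,c}\frac{r(\ell+c)(\ell+c+r)(\ell+c+2r)}6\,\exp\Big(-2ur-\beta uc-t\Big[2\beta(rc+r^2-2)+\frac{\beta^2}2(c^2-1)\Big]\Big).
\]
By homogeneity, it is also a constant multiple of $\int_Np_t(q,\cdot)e^{-2iuz/t}\sigma$, where $N$ is the Reeb circle through $q$.

Let $\ell\to\infty$. The square bracket is nonnegative, so we may expand the sum in $t$ term by term. Comparing with \eqref{eq:mode}, we see that $\mathcal A(u)$ is the mean of
\[
\frac{3\beta(r+c)}u-2\beta(rc+r^2-2)-\frac{\beta^2}2(c^2-1)
\]
with respect to the weights $re^{-2ur}e^{-\beta uc}$. The variables $r$ and $c$ are independent for these weights. From $\sum re^{-2ur}=1/(4\sinh^2u)$ and $\sum e^{-\beta uc}=1/(2\sinh\beta u)$ we get the means
\[
\overline r=\coth u,\qquad\overline{r^2}=1+\frac3{2\sinh^2u},\qquad\overline c=\coth\beta u,\qquad\overline{c^2}=1+\frac2{\sinh^2\beta u}.
\]
Substituting them gives $3\beta h(u)+\beta^2h(\beta u)+2\beta-2\beta\coth(\beta u)L(u)$. \qed

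\end{document}
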